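\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pten}{\mathbin{\widetilde{\otimes}_\pi}}
\newcommand{\polten}[1]{\widetilde{\otimes}_{\pi_s}^{#1,s}}

\begin{document}

\title{Non-elementary exposed tensors from hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dantas, Mazzitelli and Rodr\'iguez that unit balls of projective and symmetric projective tensor products, of every order greater than one, can have non-elementary exposed points. An explicit renorming of $c_0$ and one convexity inequality reduce all the cases to the same finite-dimensional fact: projective norms do not respect subspaces.
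\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The unit ball of a projective tensor product is the closed convex hull of its elementary tensors, so one may expect its extreme points to be elementary. This is true for products of dual spaces under Radon--Nikod\'ym and approximation hypotheses, by work of Ruess and Stegall \cite{RS1}. In arbitrary projective tensor products it is true for strongly exposed points \cite{RS2}, for denting points \cite{Werner} and for extreme points which attain their projective norm \cite{ADGJR}. Garc\'ia-Lirola, Grelier, Mart\'inez-Cervantes and Rueda Zoca \cite{GGMR} proved it for preserved extreme points when the compact operators separate tensors, and recorded the general case as open. For symmetric products of finite-dimensional spaces, the extreme points are powers up to sign; see Ryan and Turett \cite{RT}.

Dantas, Mazzitelli and Rodr\'iguez \cite{DMR} showed that the expectation is wrong, even for exposed points. Their example lies in the product of a plane with a renorming of $c_0$, and it is found by computing a face of the bidual ball. They then carry it over to symmetric products. This is the longest part of their argument: almost optimal representations are shown to concentrate on a finite set, and the components of a norming tensor are shown to vanish one multidegree at a time.

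Our aim is to obtain all three theorems of \cite{DMR} from one lemma. Given a hyperplane $H$ of a finite-dimensional space $E$, we write down a renorming $Y$ of $c_0$ with the following property. If the tensors over $H$ are normed as tensors over $E$, then every exposed point of the resulting finite-dimensional ball remains exposed among the tensors over $Y$. The proof is the same for full and symmetric products of any order, and it uses no biduals, weak-star compactness, measures or decomposition by degrees. It then suffices to find one tensor whose norm over $H$ is larger than its norm over $E$.

Several ingredients are taken from \cite{DMR}: the use of constant tails and their truncations, the average of three elementary tensors whose first factors add up to zero, and the map $J$ and polynomial $P$ of Section~\ref{sec:sym}, which are based there on ideas of Ansemil and Floret \cite{AF}. The failure of the projective norm to respect subspaces is classical \cite[Chapter~2]{Ryan}. Our contribution is the norm \eqref{eq:norm} and the reduction in Lemmas~\ref{lem:exposed} and~\ref{lem:criterion}.

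\section{Notation}

All spaces are real, and $B_Z$ is the closed unit ball of $Z$. A point of a convex set is \emph{exposed} if it is the only point of the set at which some continuous linear functional attains its maximum. We use Straszewicz's theorem: \emph{a compact convex subset of a finite-dimensional space is the closed convex hull of its exposed points} (\cite{Str}; see also \cite[Section~18]{Roc}).

We write $W\pten Z$ for the completed projective tensor product. The symmetric projective tensor product $\polten{d}Z$ is the completion of the span of the powers $z^{\otimes d}$ under the norm
\[
\|u\|=\inf\Big\{\sum_{i=1}^m|\lambda_i|\|z_i\|^d: u=\sum_{i=1}^m\lambda_i z_i^{\otimes d}\Big\}.
\]
The duals of these spaces are, isometrically, the bounded bilinear forms and the continuous $d$-homogeneous polynomials; see \cite{Ryan,Floret}. The symmetrization $z_1\vee\dots\vee z_d$ of $z_1\otimes\dots\otimes z_d$ satisfies the polarization formula
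\begin{equation}\label{eq:pol}
d!\,z_1\vee\dots\vee z_d=2^{-d}\sum_{\eps\in\{-1,1\}^d}\eps_1\cdots\eps_d\,(\eps_1z_1+\dots+\eps_dz_d)^{\otimes d}.
\end{equation}
Hence $\vee$ is a bounded $d$-linear map into $\polten{d}Z$, and its diagonal $z\mapsto z^{\otimes d}$ is Lipschitz on bounded sets.

To handle both kinds of product together, given a finite-dimensional space $W\neq\{0\}$ and an integer $d\geq1$, we put
\[
\T(Z):=W\pten\big(\polten{d}Z\big).
\]
This is $W\pten Z$ when $d=1$, and it is $\polten{d}Z$ when $W=\R$. We have $\|w\otimes z^{\otimes d}\|=\|w\|\|z\|^d$, and the definitions of the norms give
\begin{equation}\label{eq:ball}
B_{\T(Z)}=\overline{\operatorname{co}}\,\{w\otimes z^{\otimes d}: w\in B_W,\ z\in B_Z\}.
\end{equation}
A bounded operator $A:Z\to Z'$ induces an operator $\widehat A:\T(Z)\to\T(Z')$ with $\widehat A(w\otimes z^{\otimes d})=w\otimes(Az)^{\otimes d}$ and $\|\widehat A\|\leq\|A\|^d$. If $H$ is a finite-dimensional subspace of $Z$, then $\T(H)$ is a finite-dimensional linear subspace of $\T(Z)$. The inclusion is contractive, but it need not be isometric.

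\section{The projective tensor product}\label{sec:full}

In this section we set up the general reduction and deduce from it the following result, which is the first theorem of \cite{DMR}.

\begin{mainthm}\label{thm:A}
There is a renorming $Y$ of $c_0$ such that the unit ball of $\ell_2^2\pten Y$ has a non-elementary exposed point.
\end{mainthm}

The idea is to replace the coordinate of $E$ transversal to a hyperplane $H$ by a null sequence, and to add to the norm a penalty for the oscillation of that sequence. A late jump to zero costs almost nothing, so tensors over $H$ can be represented as cheaply as in $E$. On the other hand, the only null sequence with no penalty is zero, and this will force the norming tensors to lie over $H$.

Fix $W$ and $d$. Let $H\neq\{0\}$ be a subspace of codimension one of a finite-dimensional normed space $E$. Choose $e\in E$ with $\|e\|=\operatorname{dist}(e,H)=1$, so that $|t|\leq\|h+te\|$ for $h\in H$ and $t\in\R$. Let $Y$ be $H\times c_0$ with the norm
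\begin{equation}\label{eq:norm}
\|(h,s)\|:=\max\Big\{\|s\|_\infty,\ \|h+s_1e\|+\sum_{k=1}^\infty2^{-k}|s_{k+1}-s_k|\Big\}.
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:equiv}
\max\{\tfrac12\|h\|,\|s\|_\infty\}\leq\|(h,s)\|\leq\|h\|+3\|s\|_\infty.
\end{equation}
Thus, listing the coordinates of $h$ before those of $s$, we may regard $Y$ as a renorming of $c_0$. We identify $H$ isometrically with $H\times\{0\}$. Then $\T(H)$ is a linear subspace of both $\T(E)$ and $\T(Y)$.

For $n\geq1$, consider the following operators, each of which is the identity on $H$:
\begin{align*}
Q&:Y\to E, & Q(h,s)&:=h+s_1e,\\
L_n&:E\to Y, & L_n(h+te)&:=(h,(\underbrace{t,\dots,t}_{n},0,0,\dots)),\\
T_n&:Y\to Y, & T_n(h,s)&:=(h,(\underbrace{s_n,\dots,s_n}_{n},s_{n+1},s_{n+2},\dots)),\\
R&:Y\to Y, & R(h,s)&:=(h,0).
\end{align*}

\begin{fact}\label{fact:operators}
These operators have the following properties.
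\begin{itemize}
\item[(a)] $\|Q\|\leq1$ and $\|L_n\|\leq1+2^{-n}$.
\item[(b)] $\|T_n\|\leq5$, and $T_ny\to Ry$ for every $y\in Y$.
\item[(c)] $\|y-T_ny\|\leq3\cdot2^n(1-\|Qy\|)$ for every $y\in B_Y$.
\end{itemize}
\end{fact}

\begin{proof}
By \eqref{eq:norm}, $\|Qy\|\leq\|y\|$ and $\|L_n(h+te)\|=\|h+te\|+2^{-n}|t|$, which gives (a). Let $y=(h,s)$. By \eqref{eq:equiv}, $\|T_ny\|\leq\|h\|+3\|s\|_\infty\leq5\|y\|$ and $\|T_ny-Ry\|\leq3\sup_{k\geq n}|s_k|\to0$, which gives (b). Finally, if $\|y\|\leq1$, the series in \eqref{eq:norm} is at most $1-\|Qy\|$, so
\[
\|y-T_ny\|\leq3\max_{k\leq n}|s_k-s_n|\leq3\sum_{k<n}|s_{k+1}-s_k|\leq3\cdot2^n(1-\|Qy\|).\qedhere
\]
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:exposed}
Every exposed point of $C:=B_{\T(E)}\cap\T(H)$ is an exposed point of $B_{\T(Y)}$.
\end{lemma}

\begin{proof}
Let $u$ be an exposed point of $C$. Since $u=\widehat L_nu$, we have $\|u\|_{\T(Y)}\leq(1+2^{-n})^d$ for all $n$, and so $u\in B_{\T(Y)}$.

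The set $C$ is the unit ball of a non-zero subspace of $\T(E)$. By the Hahn--Banach theorem, $u$ is therefore exposed in $C$ by some $f\in\T(E)^*$ with $\|f\|=f(u)=1$. Put $\varphi:=f\circ\widehat Q$. Then $\|\varphi\|\leq1$ and $\varphi(u)=1$. We show that $\varphi$ exposes $u$ in $B_{\T(Y)}$.

Let $K$ be a Lipschitz constant of $y\mapsto y^{\otimes d}$ on $5B_Y$. We claim that, for every $n$,
\begin{equation}\label{eq:key}
\|v-\widehat T_nv\|\leq3\cdot2^nK\,(1-\varphi(v))\qquad\text{for all }v\in B_{\T(Y)}.
\end{equation}
The tensors satisfying this inequality form a closed convex set. By \eqref{eq:ball}, we may thus assume that $v=w\otimes y^{\otimes d}$ with $w\in B_W$ and $y\in B_Y$. In this case
\[
\|v-\widehat T_nv\|\leq K\|y-T_ny\|\qquad\text{and}\qquad\varphi(v)\leq\|Qy\|^d\leq\|Qy\|,
\]
so \eqref{eq:key} follows from Fact~\ref{fact:operators}(c).

By Fact~\ref{fact:operators}(b), the operators $\widehat T_n$ are uniformly bounded and converge to $\widehat R$ at each tensor $w\otimes y^{\otimes d}$, hence at every point of $\T(Y)$. Now let $v\in B_{\T(Y)}$ satisfy $\varphi(v)=1$. Then \eqref{eq:key} gives $v=\widehat T_nv$ for all $n$, and therefore $v=\widehat Rv\in\T(H)$. Since $\widehat Q$ is a contraction which fixes $\T(H)$, we get $v=\widehat Qv\in C$ and $f(v)=1$. Hence $v=u$.
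\end{proof}

\begin{lemma}\label{lem:criterion}
If the inclusion $\T(H)\to\T(E)$ is not isometric, then $B_{\T(Y)}$ has an exposed point which is not of the form $w\otimes y^{\otimes d}$ with $w\in W$ and $y\in Y$.
\end{lemma}

\begin{proof}
The hypothesis says that $C\not\subseteq B_{\T(H)}$. By Straszewicz's theorem, $C$ has an exposed point $u$ outside $B_{\T(H)}$, so that $\|u\|_{\T(E)}\leq1<\|u\|_{\T(H)}$. By Lemma~\ref{lem:exposed}, $u$ is exposed in $B_{\T(Y)}$. If $u=w\otimes y^{\otimes d}$, then $u=\widehat Ru=w\otimes h^{\otimes d}$ with $h=Ry\in H$. This tensor has norm $\|w\|\|h\|^d$ in both $\T(H)$ and $\T(E)$, a contradiction.
\end{proof}

We now turn to the finite-dimensional example, which will serve for all three theorems. Let $X:=\ell_2^2$, and let $x_1,x_2,x_3\in X$ be unit vectors with sum zero. Thus $\|x_i-x_j\|=\sqrt3$ for $i\neq j$. Let $e_1,e_2,e_3$ be the canonical basis of $\ell_1^3$, and put
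\[
H_0:=\{a\in\ell_1^3:a_1+a_2+a_3=0\},\qquad\beta(x,a):=\sum_{j=1}^3a_j\langle x,x_j\rangle\quad(x\in X,\ a\in\ell_1^3).
\]
Since $B_{H_0}$ is the hexagon with vertices $\frac12(e_i-e_j)$, $i\neq j$, we have
\begin{equation}\label{eq:beta}
|\beta|\leq\tfrac{\sqrt3}{2}\ \text{ on }B_X\times B_{H_0},\qquad\text{whereas}\qquad\beta(x_j,e_j)=1\ \text{ for }j=1,2,3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $x_1+x_2+x_3=0$, we can write
\[
u_0:=\frac13\sum_{j=1}^3x_j\otimes e_j=\frac13\sum_{j=1}^2x_j\otimes(e_j-e_3)\in X\otimes H_0.
\]
From the first expression, the equality $\langle\beta,u_0\rangle=1$ and \eqref{eq:beta}, we obtain
\begin{equation}\label{eq:gap}
\|u_0\|_{X\pten\ell_1^3}\leq1<\tfrac{2}{\sqrt3}\leq\|u_0\|_{X\pten H_0}.
\end{equation}
Apply Lemma~\ref{lem:criterion} with $W=X$, $d=1$, $E=\ell_1^3$ and $H=H_0$.
\end{proof}

\begin{remark}
The exposed point can be taken to be the rank-two tensor $u_0$ itself. Indeed, since $X\pten\ell_1^3=\ell_1^3(X)$, the set $C$ consists of the tensors $v=\sum_jv_j\otimes e_j$ with $\sum_jv_j=0$ and $\sum_j\|v_j\|\leq1$. For these, $\langle\beta,v\rangle=\sum_j\langle v_j,x_j\rangle\leq1$. Equality forces $v_j=t_jx_j$ with $\sum_jt_j=1$, and then $\sum_jv_j=0$ gives $t_1=t_2=t_3=\frac13$. So $u_0$ is exposed in $C$, and Lemma~\ref{lem:exposed} applies.
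\end{remark}

\section{The symmetric projective tensor product}\label{sec:sym}

Lemma~\ref{lem:criterion} lets us treat all degrees at once. The following statement contains the second theorem of \cite{DMR}, which is the case $N=2$, and part (b) of the third.

\begin{mainthm}\label{thm:B}
For every $N\geq2$ there is a renorming $Y_N$ of $c_0$ such that the unit ball of $\polten{N}Y_N$ has an exposed point different from $\pm y^{\otimes N}$ for all $y\in Y_N$.
\end{mainthm}

Only the norm gap \eqref{eq:gap} has to be carried over to the symmetric setting. Consider the finite-dimensional space and the hyperplane
\[
E:=X\oplus_\infty\ell_1^3\oplus_\infty\ell_\infty^{N-2},\qquad H:=X\oplus_\infty H_0\oplus_\infty\ell_\infty^{N-2},
\]
where the last summand is absent if $N=2$. For $x\in X$ and $a\in\ell_1^3$, let
\[
J(x,a):=2^{-N}\sum_{\eps\in\{-1,1\}^N}\eps_1\cdots\eps_N\,(\eps_1x,\eps_2a,\eps_3,\dots,\eps_N)^{\otimes N}\in\polten{N}E.
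\]
By \eqref{eq:pol}, $J$ is bilinear. By its definition, it maps $B_X\times B_{\ell_1^3}$ into the unit ball of $\polten{N}E$, and $X\times H_0$ into $\polten{N}H$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The tensor
\[
u_N:=\frac13\sum_{j=1}^3J(x_j,e_j)=\frac13\sum_{j=1}^2J(x_j,e_j-e_3)
\]
belongs to $\polten{N}H$ and has norm at most $1$ in $\polten{N}E$. The $N$-homogeneous polynomial
\[
P(x,a,t_3,\dots,t_N):=\beta(x,a)\,t_3\cdots t_N
\]
satisfies $\langle P,J(x,a)\rangle=\beta(x,a)$. By \eqref{eq:beta}, $\langle P,u_N\rangle=1$ and $|P|\leq\sqrt3/2$ on $B_H$. Hence $u_N$ has norm at least $2/\sqrt3$ in $\polten{N}H$. Apply Lemma~\ref{lem:criterion} with $W=\R$ and $d=N$.
\end{proof}

\section{Higher-order tensor products}

It remains to treat full products of more than two factors, that is, part (a) of the third theorem of \cite{DMR}.

\begin{mainthm}\label{thm:C}
Let $X=\ell_2^2$ and let $Y$ be the space constructed for Theorem~\ref{thm:A}. For every $N\geq2$, the unit ball of the $N$-fold product $X\pten\cdots\pten X\pten Y$ has a non-elementary exposed point.
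\end{mainthm}

\begin{proof}
Let $W$ be the projective tensor product of $N-1$ copies of $X$. The projective norm is an associative cross norm. So, by \eqref{eq:gap}, the tensor $x_1^{\otimes(N-2)}\otimes u_0$ has norm at most $1$ in $W\pten\ell_1^3$ and at least $2/\sqrt3$ in $W\pten H_0$. Lemma~\ref{lem:criterion}, with $d=1$, $E=\ell_1^3$ and $H=H_0$, gives an exposed point of $B_{W\pten Y}$ which is not of the form $w\otimes y$. In particular, it is not an elementary tensor of the $N$-fold product.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGJR} R.~J. Aliaga, S.~Dantas, J.~Guerrero-Viu, M.~Jung and \'O.~Rold\'an, \emph{Integral representations of projective norm-attaining tensors}, preprint (2026), arXiv:2602.23796.

\bibitem{AF} J.~M. Ansemil and K.~Floret, \emph{The symmetric tensor product of a direct sum of locally convex spaces}, Studia Math. \textbf{129} (1998), 285--295.

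\bibitem{DMR} S.~Dantas, M.~Mazzitelli and J.~T. Rodr\'iguez, \emph{On exposed (symmetric) tensors}, preprint (2026), arXiv:2609.01835.

\bibitem{Floret} K.~Floret, \emph{Natural norms on symmetric tensor products of normed spaces}, Note Mat. \textbf{17} (1997), 153--188.

\bibitem{GGMR} L.~C. Garc\'ia-Lirola, G.~Grelier, G.~Mart\'inez-Cervantes and A.~Rueda Zoca, \emph{Extremal structure of projective tensor products}, Results Math. \textbf{78} (2023), article 196.

\bibitem{Roc} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{RS1} W.~M. Ruess and C.~P. Stegall, \emph{Extreme points in duals of operator spaces}, Math. Ann. \textbf{261} (1982), 535--546.

\bibitem{RS2} W.~M. Ruess and C.~P. Stegall, \emph{Exposed and denting points in duals of operator spaces}, Israel J. Math. \textbf{53} (1986), 163--190.

\bibitem{Ryan} R.~A. Ryan, \emph{Introduction to Tensor Products of Banach Spaces}, Springer, 2002.

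\bibitem{RT} R.~A. Ryan and B.~Turett, \emph{Geometry of spaces of polynomials}, J. Math. Anal. Appl. \textbf{221} (1998), 698--711.

\bibitem{Str} S.~Straszewicz, \emph{\"Uber exponierte Punkte abgeschlossener Punktmengen}, Fund. Math. \textbf{24} (1935), 139--143.

\bibitem{Werner} D.~Werner, \emph{Denting points in tensor products of Banach spaces}, Proc. Amer. Math. Soc. \textbf{101} (1987), 122--126.

\end{thebibliography}

\end{document}
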